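\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hmargin=2cm,bmargin=2cm,tmargin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sech}{sech}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Opt}{\mathsf{E}_*}
\newcommand{\ep}{\varepsilon}

\title{Ground states on quantum graphs in the limit of large mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ground states of large mass for the focusing nonlinear Schr\"odinger equation with any subcritical power on a quantum graph with finitely many edges, bounded or unbounded. Every ground state is an edge-localized state, and the set of edges that carry a ground state is independent of the mass. This set is found from two explicit numbers attached to each edge. The remaining ties are decided by a complete exponential expansion of the action, which is shown to determine the action exactly. For unbounded graphs we obtain a necessary and sufficient condition for existence. The results answer a question of Berkolaiko, Marzuola and Pelinovsky and correct two cases of their selection rule. An example shows that the edge selected in a tie can depend on the power.
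\end{abstract}

\maketitle

\section{Introduction}

We consider the focusing nonlinear Schr\"odinger (NLS) equation
\[
 iU_t+\Delta U+(\sigma+1)|U|^{2\sigma}U=0,\qquad \sigma>0,
\]
on a connected quantum graph $\Gamma$ with finitely many edges, each a segment or a half-line. The vertex conditions are Neumann--Kirchhoff: $U$ is continuous and its outgoing derivatives add up to zero. Vertices of degree two have no effect and are erased. We assume that some vertex has degree at least three, which leaves out only the interval, the circle, the half-line and the line.

Stationary states with frequency parameter $\mu>0$ are the $H^1$ solutions of
\begin{equation}\label{stat}
 -\Delta\Phi+\mu^2\Phi=(\sigma+1)|\Phi|^{2\sigma}\Phi .
\end{equation}
They are the critical points of the action $\cS_\mu=\cE+\mu^2\cQ$, where
\[
 \cQ(U)=\int_\Gamma|U|^2dx,\qquad \cE(U)=\int_\Gamma\left(|U'|^2-|U|^{2\sigma+2}\right)dx
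\]
are the mass and the energy. Functions in $H^1(\Gamma)$ are understood to be continuous at the vertices. In the subcritical range $\sigma\in(0,2)$, a \emph{ground state} of mass $q$ is a minimizer of
\begin{equation}\label{min}
 E_q=\inf\{\cE(U):\ U\in H^1(\Gamma),\ \cQ(U)=q\}.
\end{equation}

For $\sigma=1$ and large $\mu$, Berkolaiko, Marzuola and Pelinovsky \cite{BMP} constructed a state localized on any given bounded edge and compared these states by the first exponentially small term of their mass. They left open whether the ground state is one of these states \cite[Section 4.4]{BMP}, and what happens for a loop incident to two edges, where that term vanishes \cite[Remark 1.4]{BMP}. We answer both questions for all subcritical powers and carry the comparison to all orders.

As in \cite{BMP}, a bounded edge $e$ is a \emph{pendant} if it has a vertex of degree one (its tip), a \emph{loop} if its ends coincide, and \emph{internal} otherwise. We write $N$, or $N_\pm$ for an internal edge, for the number of ends of other edges at its attachment vertex. The \emph{centre} $o_e$ is the tip of a pendant and the midpoint of any other bounded edge. Let $\ell_e$ be the distance from $o_e$ to the attachment vertices. Put $n_e=1$ for a pendant and $n_e=2$ for all other edges.

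Let $d$ be the distance from $o_e$. For a point $w\ne o_e$, let $\iota(w)$ be the number of directions at $w$ in which $d$ decreases, and set
\[
 \beta(w)=1-\frac{2\iota(w)}{\deg w},\qquad \rho_e=\inf\{d(w):\ \beta(w)\neq0\},
\]
where interior points of edges have degree two. At a point with $\beta=0$, as many directions lead away from $o_e$ as towards it. Hence the ball of radius $\rho_e$ about $o_e$ is the union of $n_e$ paths issuing from $o_e$, which we call \emph{strands}. We define $\kappa_e$ as the mean of $\beta$ over the end points of the strands, taking the geometric mean if $e$ is internal and the arithmetic mean otherwise. Thus $\rho_e=\ell_e$ and
\[
 \kappa_e=\frac{N-1}{N+1}\quad\text{for a pendant},\qquad
 \kappa_e=\sqrt{\frac{(N_--1)(N_+-1)}{(N_-+1)(N_++1)}}\quad\text{for an internal edge}.
\]
The strands of a loop run through a possibly empty chain of vertices of degree four, joined by pairs of edges of equal length. Then one of three things happens.
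\begin{itemize}
\item[(a)] The strands end at the same point $w$, and $\kappa_e=1-4/\deg w\neq0$. This includes every loop with $N\ne2$, for which $\rho_e=\ell_e$ and $\kappa_e=(N-2)/(N+2)$.
\item[(b)] They end at different points $w_1,w_2$, and $\kappa_e=1-1/\deg w_1-1/\deg w_2\neq0$.
\item[(c)] $\rho_e=\infty$, and we put $\kappa_e=0$. Then $\Gamma$ is a line with finitely many pairs of points $\pm x_j$ identified, a \emph{tower of bubbles} in the sense of \cite{AST15}.
\end{itemize}
We call a loop \emph{attracting} if (a) holds with $\deg w\in\{2,3\}$. In a graph without pendants these are exactly the edges with $\kappa_e<0$.

Let $\varphi(z)=\sech^{1/\sigma}(\sigma z)$ be the soliton, and let $s_0=2\int_0^\infty\varphi'^2dz$ be the action of one half of it.

\begin{theorem}\label{thm1}
Let $\sigma>0$ and let $e$ be a bounded edge. For all large $\mu$ there is exactly one positive solution $\Phi_e(\mu)$ of \eqref{stat} that attains its maximum on $e$ and has action at most $(n_e+\frac12)s_0\mu^{1+2/\sigma}$. Write its action as $\mu^{1+2/\sigma}s_e(\mu)$. The following properties hold.
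\begin{enumerate}
\item $\Phi_e(\mu)$ has a single local maximum, at distance $O(1/\mu)$ from $o_e$.
\item For some $\delta>0$,
\begin{equation}\label{lead}
 s_e(\mu)=n_e\Big[s_0+2^{1+2/\sigma}\kappa_e\,e^{-2\mu\rho_e}\big(1+O(e^{-\delta\mu})\big)\Big].
\end{equation}
If $\rho_e=\infty$, then $s_e\equiv2s_0$.
\item There is a complete asymptotic expansion
\begin{equation}\label{series}
 s_e(\mu)\sim n_es_0+\sum_{\lambda>0}P_{e,\lambda}(\mu)e^{-\lambda\mu},
\end{equation}
with polynomials $P_{e,\lambda}$ and finitely many exponents $\lambda$ in any bounded interval. If two edges $e,e'$ have the same expansion, then $s_e(\mu)=s_{e'}(\mu)$ for all large $\mu$.
\end{enumerate}
\end{theorem}

The terms of \eqref{series} are obtained recursively from a finite system of equations. We order such expansions by the sign of the leading term of their difference.

\begin{theorem}\label{thm2}
Let $\sigma\in(0,2)$. There is a set $\Opt$ of bounded edges such that, for every sufficiently large $q$, the ground states of mass $q$ are exactly the functions
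\[
 e^{i\vartheta}\Phi_e(\mu),\qquad e\in\Opt,\quad\vartheta\in\bbR,
\]
where $\mu$ is determined by $\cQ(\Phi_e(\mu))=q$. The set $\Opt$ is found as follows.
\begin{itemize}
\item[(i)] If $\Gamma$ has pendants, keep the longest ones, and among them those with the smallest $N$.
\item[(ii)] If $\Gamma$ has no pendants but has attracting loops, keep the attracting loops with the smallest $\rho_e$.
\item[(iii)] If $\Gamma$ has neither and is unbounded, keep its loop if $\Gamma$ is a tower of bubbles, and keep nothing otherwise.
\item[(iv)] If $\Gamma$ has neither and is compact, keep the edges with the largest $\rho_e$, and among them those with the smallest $\kappa_e$.
\end{itemize}
Of the edges kept, $\Opt$ consists of those with the smallest expansion \eqref{series}.

For every $\sigma>0$ and all large $\mu$, the same rule describes the minimizers of $\cS_\mu$ on its Nehari manifold.
\end{theorem}

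\begin{corollary}\label{cor1}
Let $\Gamma$ be unbounded and $\sigma\in(0,2)$. If $\Gamma$ has a pendant, has an attracting loop, or is a tower of bubbles, then ground states exist for all large $q$. Otherwise there is no ground state for any large $q$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $\sigma\in(0,2)$ and let the lengths of the bounded edges be rationally independent. Unless $\Gamma$ is a figure-eight, there is at most one ground state of each large mass, up to phase. A figure-eight has exactly two, whatever its lengths.
\end{corollary}

\begin{remark}
According to \cite[Theorem 1.2(ii)--(iii)]{BMP}, in the absence of pendants the lowest energy belongs to a loop with $N=1$, or failing that to a loop with $N=2$. Both assertions fail for some graphs; see Section \ref{sec:dumb}. The comparison in \cite{BMP} neglects the error term of a loop with $N=2$, which can exceed the leading correction of a longer edge.
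\end{remark}

\begin{remark}
The steps (i)--(iv) do not involve $\sigma$, but the final step must. Proposition \ref{prop:tie} gives a graph on which $\Opt$ is different for $\sigma=\frac12$ and $\sigma=1$. We do not give an a priori bound on the number of terms of \eqref{series} needed to decide a tie, or a geometric description of all exact ties.
\end{remark}

Besides \cite{BMP}, the closest earlier work is that of Kurata and Shibata \cite{KS} on compact graphs at fixed frequency. They show that solutions of least action have a single peak. The peak lies at the tip of a longest pendant or, if there are neither pendants nor loops, near the midpoint of a longest edge. Ground states have least action at their own frequency \cite{DST23}, so this accounts for the role of the lengths in (i) and in the loop-free part of (iv). Solutions with their maximum on a prescribed edge were obtained variationally in \cite{AST19,DDGS}. Other peaked states were constructed in \cite{DGMP,CDPS,KP}, and a general blow-up analysis is given in \cite{CDGJT}. What we add is the identification of the minimizers with finitely many unique branches, the treatment of arbitrary loops, and the comparison to all orders.

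On unbounded graphs, topological obstructions to existence and sufficient conditions for it were found in \cite{AST15,AST16,DDGST}. At large mass, existence was known in the presence of a pendant \cite{AST16} and, for $\sigma=1$, of a loop with $N=1$ \cite{BMP}. Corollary \ref{cor1} decides all the remaining graphs. Uniqueness of ground states is studied in \cite{DST20,D25,DG}. In particular, ground states of equal mass and different frequencies exist for $\sigma$ close to $2$ \cite{D25}. By Theorem \ref{thm2}, this cannot happen at large mass.

Our method replaces the elliptic functions of \cite{BMP} by travel times in the phase plane, as in \cite{KP,ACT}. The ratio $\Psi'/\Psi$ and the power $\Psi^{2\sigma}$ of a solution $\Psi$ satisfy a polynomial system with a hyperbolic saddle. This allows us to borrow from the theory of limit cycles Ilyashenko's use of the Phragm\'en--Lindel\"of principle for passages near a saddle \cite{Il}.

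Section \ref{sec:time} studies the travel time. Section \ref{sec:constr} constructs the edge-localized states and proves Theorem \ref{thm1}. Section \ref{sec:search} proves Theorem \ref{thm2} and its corollaries, and Section \ref{sec:ex} contains examples. Appendix \ref{app} proves the facts about exponential expansions that we use.

\section{Orbits near the soliton: the passage time}\label{sec:time}

Let $\Gamma_\mu$ be the graph $\Gamma$ with all lengths multiplied by $\mu$. The substitution $\Phi(x)=\mu^{1/\sigma}\Psi(\mu x)$ turns positive solutions of \eqref{stat} into positive solutions of
\begin{equation}\label{ode}
 \Psi''=\Psi-(\sigma+1)\Psi^{2\sigma+1}
\end{equation}
on $\Gamma_\mu$. The action becomes $\cS_\mu(\Phi)=\mu^{1+2/\sigma}s(\Psi)$, where
\[
 s(\Psi)=\int_{\Gamma_\mu}\left(|\Psi'|^2+|\Psi|^2-|\Psi|^{2\sigma+2}\right)dz .
\]
The quantity $h=\Psi'^2-\Psi^2+\Psi^{2\sigma+2}$ is constant on each edge and vanishes on half-lines. We put $c=2^{1/\sigma}$, so that $\varphi(z)\sim ce^{-z}$ as $z\to\infty$.

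\subsection{Admissible functions}

Let $\Omega_C=\{\mu\in\bbC:\ \Real\mu>C|\mu|^{1/2}\}$. On this domain $|\mu|\le C^{-2}(\Real\mu)^2$, so exponentials dominate powers of $\mu$.

\begin{definition}
A function $F(\mu,x)$, real for real arguments, is \emph{admissible} at $x^0\in\bbR^m$ if it is holomorphic on $\Omega_C\times B$, for some $C>0$ and some complex ball $B$ about $x^0$, and has the following property. For every $M>0$,
\[
 F(\mu,x)=F_0(x)+\sum_j a_j(x)\mu^{k_j}e^{-\lambda_j\mu}+O(e^{-M\Real\mu})\quad\text{on }\Omega_C\times B,
\]
where the sum is finite, $\lambda_j>0$, the $k_j$ are nonnegative integers, and $F_0,a_j$ are bounded and holomorphic on $B$. We call $F_0$ the \emph{limit} of $F$. The variable $x$ may be absent.
\end{definition}

In particular $F-F_0=O(e^{-\delta\Real\mu})$ for some $\delta>0$. By Cauchy's estimates, the expansion may be differentiated at real points.

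\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item Sums and products of admissible functions are admissible. Let $F$ be admissible at $x^0$, let $\theta$ and $X$ be admissible at $\zeta^0$ with $X_0(\zeta^0)=x^0$, and let $D>0$. Then $F(D\mu+\theta,X)$ is admissible at $\zeta^0$.
\item Let $F$ be admissible at $x^0$ with values in $\bbC^m$. Suppose that $F_0(x^0)=0$ and that $F_0'(x^0)$ is invertible. Then for $\mu\in\Omega_C$, with $C$ large, the equation $F(\mu,x)=0$ has exactly one solution $x(\mu)$ in a fixed ball about $x^0$. This solution is admissible with limit $x^0$.
\item An admissible function of $\mu$ whose expansion vanishes is identically zero.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app}.

\subsection{Time since the last maximum}

In the variables $\tau=-\log\Psi$ and $y=-\Psi'/\Psi$, equation \eqref{ode} and its first integral read
\begin{equation}\label{sys}
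 \tau'=y,\qquad y'=y^2-1+(\sigma+1)e^{-2\sigma\tau},\qquad
 h(\tau,y)=e^{-2\tau}\big(y^2-1+e^{-2\sigma\tau}\big).
\end{equation}
For small $h$, let $\Psi_h$ be the even solution of \eqref{ode} with first integral $h$ and $\Psi_h(0)$ close to $1$. Thus $\Psi_0=\varphi$.

\begin{lemma}\label{lem:T}
Let $y$ vary in a compact subset of $(-1,\infty)$ and let $\tau$ be large. Then the point $(\tau,y)$ is reached by $\Psi_h$, with $h=h(\tau,y)$, at a time $T(\tau,y)>0$ such that $\Psi_h$ is positive and has no local maximum on $(0,T]$. Moreover,
\begin{equation}\label{T}
 T(\tau,y)=\tau+\log\frac{2c}{1+y}+R(\tau,y),
\end{equation}
where $R$, with $\tau$ in the role of $\mu$, is admissible with zero limit at every $y_0>-1$. The exponents in the expansion of $R$ have the form $2\sigma j+2k$ with integers $j,k\geq0$. Positive powers of $\tau$ occur only with exponents at least $2$.
\end{lemma}

\begin{proof}
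First let $y$ be close to $1$. Fix $\tau_0$ by $e^{-2\sigma\tau_0}=\frac14$. The time $T_0(h)$ at which $\Psi_h$ first reaches $e^{-\tau_0}$ is analytic near $h=0$, by the implicit function theorem. Put $H=y^2-1+e^{-2\sigma\tau}$. Then $h=He^{-2\tau}$, and we may assume $|H|<\frac14$. Follow the orbit backwards. At height $e^{-t}$, for $\tau_0\le t\le\tau$, the square of its slope $-\Psi'/\Psi$ equals $1-e^{-2\sigma t}+He^{-2(\tau-t)}\geq\frac12$. The orbit therefore climbs monotonically to $e^{-\tau_0}$, and
\[
 T-T_0(He^{-2\tau})=\int_{\tau_0}^{\tau}\frac{dt}{\sqrt{1-e^{-2\sigma t}+He^{-2(\tau-t)}}}
 =\sum_{j,k\ge0}c_{jk}H^kI_{jk}(\tau).
\]
Here $|c_{jk}|\le2^{j+k}$, $c_{00}=1$, and
\begin{equation}\label{Ijk}
 I_{jk}(\tau)=\int_{\tau_0}^\tau e^{-2\sigma jt-2k(\tau-t)}dt
 =\frac{e^{-2\sigma j\tau}-4^{-j}e^{-2k(\tau-\tau_0)}}{2k-2\sigma j}.
\end{equation}
In the resonant case $k=\sigma j$ the last expression is replaced by $(\tau-\tau_0)e^{-2k\tau}$.

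For complex $\tau$ with $\Real\tau>\tau_0$, integration along the straight segment gives
\[
 |I_{jk}(\tau)|\le|\tau-\tau_0|\,4^{-j}e^{-2\min(\sigma j,k)\Real(\tau-\tau_0)}.
\]
So the series is holomorphic in $(\tau,y)$, and the terms with $\min(\sigma j,k)\ge M$ contribute $O(e^{-M\Real\tau})$ on $\Omega_C$. The other terms lie in finitely many rows $j=\mathrm{const}$ and columns $k=\mathrm{const}$. Each row or column contains at most one resonant term, and its other denominators are bounded away from zero. We may therefore sum the two parts of \eqref{Ijk} separately along it, which gives convergent power series in $H$, $e^{-2\sigma\tau}$ and $e^{-2\tau}$. Since $I_{00}=\tau-\tau_0$, the function $T-\tau$ is admissible at $y=1$. Its exponents and powers of $\tau$ are as stated.

Now let $y_0>-1$ be arbitrary. With $X=e^{-2\sigma\tau}$, system \eqref{sys} becomes
\[
 X'=-2\sigma yX,\qquad y'=y^2-1+(\sigma+1)X .
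\]
On the invariant line $X=0$, the backward orbit of $y_0$ tends to $1$. Choose a time $t_0$ after which it lies in the neighbourhood just treated. The backward flow over time $t_0$ has the form $(\tau,y)\mapsto(\tau+A(X,y),Y(X,y))$, with $A$ and $Y$ analytic near $(0,y_0)$. Along this piece of the orbit $\Psi$ is small and positive, hence strictly convex, and has no local maximum. Thus $T(\tau,y)=t_0+T(\tau+A,Y)$, and Lemma \ref{lem:adm}(1) applies.

It remains to find the limit $G(y)$ of $T-\tau$. Since $T$ grows at unit rate along orbits,
\begin{equation}\label{transport}
 y\,\partial_\tau T+\big(y^2-1+(\sigma+1)e^{-2\sigma\tau}\big)\partial_yT=1 .
\end{equation}
Letting $\tau\to\infty$ gives $G'=-1/(1+y)$. On the soliton $y\to1$ and $T-\tau\to\log c$, so $G(1)=\log c$.
\end{proof}

\section{Constructing the edge-localized states}\label{sec:constr}

\subsection{Matching conditions}

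Fix a bounded edge $e$ and let $d$ be the distance from $o_e$ in $\Gamma$. Let $\ell_e=D_1<D_2<\dots$ be the finitely many values of $d$ at the vertices other than $o_e$ and at the local maxima of $d$ inside edges. All points with $d=D_j$ are called \emph{nodes of level $j$}. The nodes of level $1$ are the attachment vertices of $e$.

The nodes and $o_e$ cut $\Gamma$ into \emph{segments}, which we orient by increasing $d$. The $n_e$ segments that form $e$ are called \emph{arms}. Every other bounded segment $\ep=(v,w)$ joins consecutive levels and has length $\ell_\ep=d(w)-d(v)$. The unbounded segments start at the last level.

We describe a positive solution on $\Gamma_\mu$ by the vector $x=(\theta_w,\xi_\ep,\eta_\ep)$. Here
\[
 \Psi(w)=e^{-\tau_w},\qquad \tau_w=\mu d(w)+\theta_w,
\]
and $\xi_\ep$, $\eta_\ep$ are the values of $-\Psi'/\Psi$ at the start and at the end of $\ep$. Arms carry no $\xi$ and unbounded segments carry no $\eta$. At each node we impose the Kirchhoff condition
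\begin{equation}\label{m1}
 \sum_{\ep\text{ ending at }w}\eta_\ep=\sum_{\ep\text{ starting at }w}\xi_\ep .
\end{equation}
On each bounded segment $\ep=(v,w)$ other than an arm we impose
\begin{equation}\label{m2}
 e^{2\tau_v}\big[h(\tau_v,\xi_\ep)-h(\tau_w,\eta_\ep)\big]=0,\qquad
 T(\tau_w,\eta_\ep)-T(\tau_v,\xi_\ep)=\mu\ell_\ep .
\end{equation}
On an unbounded segment, \eqref{m2} is replaced by the single equation $e^{2\tau_v}h(\tau_v,\xi_\ep)=0$. If $e$ is a pendant or a loop attached at $w$, we impose on each arm
\begin{equation}\label{m3}
 T(\tau_w,\eta_\ep)=\mu\ell_e .
\end{equation}
If $e$ is internal, with ends labelled $\pm$, we impose instead
\begin{equation}\label{m4}
 T(\tau_-,\eta_-)+T(\tau_+,\eta_+)=2\mu\ell_e,\qquad
 e^{2\mu\ell_e}\big[h(\tau_-,\eta_-)-h(\tau_+,\eta_+)\big]=0 .
\end{equation}

The terms linear in $\mu$ cancel by \eqref{T}. Hence \eqref{m1}--\eqref{m4} is a square system $F(\mu,x)=0$, and $F$ is admissible wherever all $\xi_\ep,\eta_\ep$ exceed $-1$. In terms of $u_w=e^{-\theta_w}$, the limit system $F_0(x)=0$ consists of \eqref{m1}, the equations
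\begin{equation}\label{l2}
 \xi_\ep^2=1,\qquad u_w(1+\eta_\ep)=u_v(1+\xi_\ep),
\end{equation}
and either $u_w(1+\eta_\ep)=2c$ on each arm or, for an internal edge,
\begin{equation}\label{l4}
 u_-u_+(1+\eta_-)(1+\eta_+)=4c^2,\qquad u_-^2(\eta_-^2-1)=u_+^2(\eta_+^2-1).
\end{equation}

\begin{lemma}\label{lem:limit}
The limit system has exactly one real solution $x^0$ with all $\xi_\ep,\eta_\ep>-1$, and $F_0'(x^0)$ is invertible.
\end{lemma}

\begin{proof}
By \eqref{l2}, all $\xi_\ep=1$. On the arms, \eqref{m1} gives $\eta=N$ for a pendant and $\eta_\pm=N_\pm$ for an internal edge. For a loop the two arm equations make the two slopes equal, so $\eta=N/2$. The arm equations now determine $u$ at level $1$. In the internal case, \eqref{l4} determines $u_-u_+$ and $u_-/u_+$ because $N_\pm\ge2$. At the following levels, \eqref{m1} and \eqref{l2} are equivalent to
\begin{equation}\label{rec}
 u_w=\frac{2}{\deg w}\sum_{\ep=(v,w)}u_v,\qquad 1+\eta_\ep=\frac{2u_v}{u_w}.
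\end{equation}
The same steps, applied to the homogeneous linearized system, show in turn that the variations of all $\xi_\ep$, of the unknowns of level $1$, of those of level $2$, and so on, vanish.
\end{proof}

Lemma \ref{lem:adm}(2) now gives a locally unique admissible solution $x(\mu)\to x^0$. For real $\mu$ it defines a positive solution $\Psi_e(\mu)$ of \eqref{ode} on $\Gamma_\mu$, as follows.

By \eqref{m2}, the two ends of a bounded segment lie on the same orbit $\Psi_h$, a time $\mu\ell_\ep$ apart. We place that piece of $\Psi_h$ on the segment. On an unbounded segment we place a tail of $\varphi$. On a pendant we use $\Psi_h$ on $[0,\mu\ell_e]$. For a loop, \eqref{m3} and $\partial_yT<0$ make the two slopes equal, and we use $\Psi_h$ on $[-\mu\ell_e,\mu\ell_e]$. On an internal edge we use $\Psi_h$ on $[-T(\tau_-,\eta_-),T(\tau_+,\eta_+)]$, where both times are $\mu\ell_e+O(1)$.

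The resulting function is continuous and satisfies the Kirchhoff conditions by \eqref{m1}. It has one local maximum inside $e$ or at its tip. Outside $e$ it is small, hence strictly convex on each segment. The Kirchhoff conditions then exclude local maxima at the nodes. Let $\Phi_e(\mu)$ be the corresponding solution on $\Gamma$, and put $s_e(\mu)=s(\Psi_e(\mu))$.

\subsection{Expansion of the action}

Let $h_\ep(\mu)$ be the first integral on the segment $\ep$, and put
\[
 g_e(\mu)=\sum_{\ep\text{ bounded}}\ell_\ep h_\ep(\mu),
\]
where the sum includes the arms. If $\ep$ ends at $w$, then $h_\ep$ is admissible and
\begin{equation}\label{heps}
 h_\ep=e^{-2\mu d(w)}\big[u_w^2(\eta_\ep^2-1)+O(e^{-\delta\mu})\big],
\end{equation}
with $u_w,\eta_\ep$ taken at $x^0$.

\begin{lemma}\label{lem:action}
For large $\mu$ we have $s_e(\mu)=n_es_0+\int_\mu^\infty g_e(t)\,dt$. If $\rho_e<\infty$, then
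\begin{equation}\label{g}
 g_e(\mu)=4c^2n_e\kappa_e\rho_e\,e^{-2\mu\rho_e}\big(1+O(e^{-\delta\mu})\big).
\end{equation}
If $\rho_e=\infty$, then $g_e=0$.
\end{lemma}

\begin{proof}
The function $U(x)=\Psi_e(\mu)(\mu x)$ depends smoothly on $\mu$ in $H^1(\Gamma)$. It is a critical point of
\[
 \int_\Gamma\big(\mu^{-1}U'^2+\mu U^2-\mu U^{2\sigma+2}\big)dx,
\]
with critical value $s_e(\mu)$. Only the explicit dependence on $\mu$ contributes to the derivative, so $s_e'=-\int_\Gamma h\,dx=-g_e$.

Next, $s_e=2\int_{\Gamma_\mu}\Psi'^2dz-\mu g_e$. On each of the $n_e$ sides of the maximum, $\Psi$ decreases along $e$ from $1+o(1)$ to $o(1)$. This contributes
\[
 2\int\sqrt{\Psi^2-\Psi^{2\sigma+2}+h}\,d\Psi=s_0+o(1).
\]
On every other segment $\Psi$ and $\Psi'$ are $o(1)$, and $\Psi$ has at most two intervals of monotonicity, so the contribution is $o(1)$. Hence $s_e\to n_es_0$, which proves the first formula.

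If $\rho_e=\infty$, then $\varphi(\mu d)$ is a solution whose data satisfy \eqref{m1}--\eqref{m3} and tend to $x^0$. It therefore equals $\Psi_e$, and $g_e=0$.

Otherwise $\rho_e=D_m$ for some $m$. Let $\Sigma_j$ be the sum of $h_\ep$ over the segments ending at level $j$. With $D_0=0$ we have
\[
 g_e=\sum_{j\le m}(D_j-D_{j-1})\Sigma_j+O(e^{-(2\rho_e+\delta)\mu}),
\]
by \eqref{heps}. It suffices to show that
\begin{equation}\label{Sigma}
 \Sigma_j=4c^2n_e\kappa_e\,e^{-2\mu\rho_e}\big(1+O(e^{-\delta\mu})\big),\qquad j\le m .
\end{equation}
For an internal edge $m=1$, and \eqref{l4} gives $u_\pm^2(N_\pm^2-1)=4c^2\kappa_e$. This proves \eqref{Sigma}.

Let $e$ be a pendant or a loop. Each level $j<m$ is a single vertex of degree four, with two incoming and two outgoing segments. At these vertices $u=c$, by the arm equation and \eqref{rec}. So each of the $n_e$ segments ending at a node $w$ of level $m$ satisfies $u_w(1+\eta_\ep)=2c$. By \eqref{m1}, it also has $\eta_\ep=\deg w/\iota(w)-1$. Therefore
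\[
 u_w^2(\eta_\ep^2-1)=4c^2\,\frac{\eta_\ep-1}{\eta_\ep+1}=4c^2\beta(w),
\]
which proves \eqref{Sigma} for $j=m$.

Now let $v$ be the vertex of level $j<m$. The system is invariant under the exchange of two parallel segments, so by uniqueness the two incoming slopes at $v$ are equal. By \eqref{m1} they equal $\frac12(\xi_1+\xi_2)$, where $\xi_1,\xi_2$ are the outgoing slopes. This gives the exact identity
\[
 \Sigma_j-\Sigma_{j+1}=-\tfrac12\Psi(v)^2(\xi_1-\xi_2)^2 .
\]
For $j<m-1$ the right side vanishes, by the same symmetry. For $j=m-1$, the difference $\Psi(v)^2(\xi_1^2-\xi_2^2)$ of the two outgoing first integrals is $O(e^{-2\mu\rho_e})$. The right side is then $O(e^{-2\mu\rho_e-2\mu(\rho_e-D_{m-1})})$, and \eqref{Sigma} follows.
\end{proof}

Since $\Phi_e$ is a critical point of $\cS_\mu$, the $\mu$-derivative of its action is $2\mu\cQ(\Phi_e)$. Hence
\begin{equation}\label{mass}
 \cQ(\Phi_e(\mu))=\Big(\frac1\sigma+\frac12\Big)\mu^{2/\sigma-1}s_e(\mu)-\frac12\mu^{2/\sigma}g_e(\mu).
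\end{equation}
Both $g_e$ and $g_e'$ are exponentially small. So for $\sigma<2$ and large $\mu$, the mass increases strictly to infinity. For $\sigma=1$ the correction to $n_e\mu$ in \eqref{mass} is asymptotic to $-8n_e\kappa_e\rho_e\mu^2e^{-2\mu\rho_e}$. This agrees with \cite{BMP} whenever $\rho_e=\ell_e$.

\subsection{Uniqueness}

\begin{proposition}\label{prop:uniq}
Let $e$ be any edge and let $\mu$ be large. Let $\Psi$ be a positive $H^1$ solution on $\Gamma_\mu$ that attains its maximum on $e$ and satisfies $s(\Psi)\le(n_e+\frac12)s_0$. Then $e$ is bounded and $\Psi=\Psi_e(\mu)$.
\end{proposition}

\begin{proof}
Take a sequence of such solutions with $\mu\to\infty$. It suffices to prove the conclusion along a subsequence, and we pass to subsequences without comment.

\emph{Step 1: there is a single peak.} For a solution,
\[
 s(\Psi)=\sigma\int\Psi^{2\sigma+2}=\frac{\sigma}{\sigma+1}\|\Psi\|_{H^1}^2 .
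\]
So $\Psi$ is bounded in $H^1$ and in $L^\infty$, and by \eqref{ode} it is locally precompact in $C^2$ on the edges. At every local maximum, including one at a vertex, $(\sigma+1)\Psi^{2\sigma}\ge1$.

Centre the graph at a sequence of local maxima. If they move away from all vertices, the limit is the soliton on the line, with action $2s_0$. If they stay near a vertex $v$, the limit is a positive $H^1$ solution on a star with $\deg v$ half-lines. On these half-lines it equals $\varphi(\cdot+a_i)$, and continuity makes all $|a_i|$ equal. By the Kirchhoff condition, the $a_i$ either vanish or have each sign equally often. The action of the limit is thus $s_0\deg v$. By Fatou's lemma for $\sigma\int\Psi^{2\sigma+2}$, the actions of limits taken at mutually diverging points add up to at most $(n_e+\frac12)s_0$.

Let $z_*\in e$ be the global maximum. It follows that $z_*$ stays near the tip if $e$ is a pendant, and moves away from all vertices otherwise. The corresponding limit has action $n_es_0$, so no other local maximum can diverge from $z_*$. The only critical point of $\varphi$ is nondegenerate. Hence $z_*$ is the only local maximum of $\Psi$, and for a pendant it is the tip.

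Recall that $\Psi$ decays on half-lines. Its maximum over $\{\operatorname{dist}(\cdot,z_*)\ge r\}$ is therefore attained at distance $r$ and equals $\varphi(r)+o(1)$. So $\Psi\to0$ uniformly on the closure $\Gamma^c$ of $\Gamma_\mu\setminus e$. For the same reason, the maximum over $\Gamma^c$ is attained at an attachment vertex of $e$. If $e$ is bounded, the maximum over $\{d\ge D_j\}$ is attained at a node of level $j$.

\emph{Step 2: outgoing slopes.} Let an interval in $\Gamma^c$, of length tending to infinity, start at $v$ with $-\Psi'/\Psi=\xi$. On bounded subintervals,
\[
 \Psi(z)/\Psi(v)=\cosh z-\xi\sinh z+o(1+|\xi|).
\]
The left side is positive, and this formula shows that
\begin{equation}\label{slope}
 \limsup\xi\le1,\qquad\text{and}\qquad \xi\to1\ \text{ if }\Psi\le C\Psi(v)\text{ on the interval}.
\end{equation}

\emph{Step 3: the edge $e$.} Let $v$ be an attachment vertex of $e$ at which $\Psi$ is largest. By \eqref{slope}, the slopes along the $N$ other edge ends at $v$ tend to $1$. So the slopes $\eta$ arriving along $e$ add up to $N+o(1)$.

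If $e$ were a half-line, then $\eta\to N\ge2$ would give $h>0$ on $e$, which is impossible. For a pendant, $\eta\to N$. For a loop, conservation of $h$ gives $\eta_1^2=\eta_2^2$, and therefore $\eta_1=\eta_2\to N/2$.

For an internal edge, say $v=v_-$. Then $\eta_-\to N_-$, and on $e$ we have
\[
 h=\Psi(v_-)^2\big(N_-^2-1+o(1)\big)=\Psi(v_+)^2\big(\eta_+^2-1+o(1)\big).
\]
In particular $h>0$, so $\Psi$ decreases from $z_*$ to $v_+$ and $\eta_+>0$. Also $\eta_+\le N_++o(1)$ by \eqref{slope}. The displayed identity gives $\Psi(v_-)\le C\Psi(v_+)$. Then \eqref{slope} shows that the outgoing slopes at $v_+$ tend to $1$, so $\eta_+\to N_+$.

In each case the distances from $z_*$ to the attachment vertices are the times $T$ of Lemma \ref{lem:T}. Thus \eqref{m3} or \eqref{m4} holds. By \eqref{T}, the $\theta_w$ of level $1$ converge to their values in $x^0$. In particular $\Psi=O(e^{-\mu\ell_e})$ on $\Gamma^c$.

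\emph{Step 4: induction over the levels.} Define $\gamma>0$ by $\gamma^2=1-(\sigma+1)\max_{\Gamma^c}\Psi^{2\sigma}$. Then $\mu(1-\gamma)\to0$. By \eqref{ode}, along a segment of $\Gamma^c$ the function $(\Psi-\Psi')e^{z}$ is nondecreasing and $(\gamma\Psi-\Psi')e^{\gamma z}$ is nonincreasing.

Suppose that the $\theta_v$ and the outgoing slopes at one level converge to their values in $x^0$. For a segment $\ep=(v,w)$ starting at that level, the two monotonicity properties give
\begin{equation}\label{step}
 \Psi(w)\big(1+\eta_\ep+o(1)\big)=\big(2u_v+o(1)\big)e^{-\mu d(w)},
\end{equation}
where $u$ is taken at $x^0$. Sum over the segments ending at $w$ and use \eqref{m1} and \eqref{rec}:
\[
 \Psi(w)\Big(\iota(w)+\sum_{\ep\text{ starting at }w}\xi_\ep+o(1)\Big)=\big(u_w\deg w+o(1)\big)e^{-\mu d(w)}.
\]
By \eqref{slope}, $\Psi(w)\ge(u_w+o(1))e^{-\mu d(w)}$ at every node of the new level. At the node of that level where $\Psi$ is largest, all outgoing slopes tend to $1$, so there $\Psi(w)=O(e^{-\mu d(w)})$. The values of $\Psi$ on the new level are therefore comparable. By \eqref{slope} again, all outgoing slopes on that level tend to $1$. The last display and \eqref{step} now give the convergence of $\theta_w$ and $\eta_\ep$ to their values in $x^0$.

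So the data $x$ of $\Psi$ tend to $x^0$. They satisfy \eqref{m2}, since $\Psi$ has no local maximum on $\Gamma^c$. Local uniqueness gives $x=x(\mu)$, and hence $\Psi=\Psi_e(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence and property (1) follow from the construction, and Lemma \ref{lem:action} gives the bound on the action. Uniqueness is Proposition \ref{prop:uniq}. Integrating \eqref{g} gives \eqref{lead}, since $2c^2=2^{1+2/\sigma}$. Integrating the expansion of the admissible function $g_e$ term by term gives \eqref{series}, and this operation is injective on expansions. So if $s_e$ and $s_{e'}$ have the same expansion, then $n_e=n_{e'}$ and the expansion of $g_e-g_{e'}$ vanishes. By Lemma \ref{lem:adm}(3) we get $g_e=g_{e'}$, and thus $s_e=s_{e'}$.
\end{proof}

\section{Search for the ground state}\label{sec:search}

\subsection{Minimizers of the action}

Put $p=2\sigma+2$. Let $J(\mu)$ be the infimum of $s$ over the Nehari manifold
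\[
 \{u\in H^1(\Gamma_\mu)\setminus\{0\}:\ \|u\|_{H^1}^2=(\sigma+1)\|u\|_p^p\}.
\]
The next lemma is standard (compare \cite{DDGST}); we include the short proof.

\begin{lemma}\label{lem:exist}
If $\Gamma$ is compact, then $J(\mu)$ is attained. If $\Gamma$ is unbounded, then $J(\mu)\le2s_0$, and $J(\mu)$ is attained when $J(\mu)<2s_0$. Every minimizer is a constant phase times a positive solution of \eqref{ode}.
\end{lemma}

\begin{proof}
The problem is equivalent to minimizing $\|u\|_{H^1}^2/\|u\|_p^2$. Let $Y$ and $Y_\bbR$ be the infima of this quotient on $\Gamma_\mu$ and on $\bbR$. The latter is attained by $\varphi$ and corresponds to the level $2s_0$. The compact case follows from the compact embedding of $H^1$ in $L^p$. In the unbounded case, placing truncated solitons on a half-line gives $Y\le Y_\bbR$.

Suppose $Y<Y_\bbR$. Take a minimizing sequence $u_k\rightharpoonup u$ with $\|u_k\|_p=1$, and let $t=\|u\|_p^p$. The difference $u_k-u$ tends to zero uniformly on the bounded edges and at the vertices. Applying the inequality on $\bbR$ to each half-line gives
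\[
 \|u_k-u\|_{H^1}^2\ge Y_\bbR\|u_k-u\|_p^2-o(1).
\]
By the Brezis--Lieb lemma \cite{BL}, $\|u_k-u\|_p^p\to1-t$. Hence $Y\ge Yt^{2/p}+Y_\bbR(1-t)^{2/p}$. This forces $t=1$, so $u$ is a minimizer.

If $u$ is a minimizer, so is $|u|$. Thus $|u|$ is a nonnegative solution. It is positive by uniqueness for \eqref{ode} and the Kirchhoff conditions. The equality $\|u'\|_2=\||u|'\|_2$ then makes the phase constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

By Theorem \ref{thm1}, each difference $s_e-s_{e'}$ either vanishes identically or has, for large $\mu$, the sign of the leading term of its expansion. By \eqref{lead}, the same is true of $s_e-2s_0$. Let $\Opt$ be the set of bounded edges with the smallest expansion. If $\Gamma$ is unbounded and every bounded edge has $s_e>2s_0$ for large $\mu$, put $\Opt=\emptyset$ instead.

Formula \eqref{lead} shows that this is the set described in the theorem. Pendants come first because $n_e=1$, and they have $\kappa_e>0$. Without pendants, the order is:
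\begin{itemize}
\item edges with $\kappa_e<0$, by increasing $\rho_e$;
\item the level $2s_0$, which among the edges is attained only by the loop of a tower of bubbles;
\item edges with $\kappa_e>0$, by decreasing $\rho_e$.
\end{itemize}
For equal $n_e$ and $\rho_e$, the smaller $\kappa_e$ comes first.

\emph{Fixed frequency.} Let $\mu$ be large. We have $J(\mu)\le s_e(\mu)$ for every bounded edge $e$, and $J(\mu)\le2s_0$ if $\Gamma$ is unbounded. So $J(\mu)\le\frac52s_0$ in all cases, and $J(\mu)\le\frac32s_0$ if there is a pendant. Proposition \ref{prop:uniq} therefore applies to any positive minimizer and to the edge that contains its maximum. Thus every minimizer is, up to phase, one of the $\Psi_e(\mu)$. If there is no minimizer, Lemma \ref{lem:exist} shows that $\Gamma$ is unbounded and $J(\mu)=2s_0$.

It follows that there is $\mu_1$ with the following property. For $\mu\ge\mu_1$ the minimizers are exactly $e^{i\vartheta}\Psi_e(\mu)$ with $e\in\Opt$, and $J(\mu)=2s_0$ if $\Opt=\emptyset$. This proves the last assertion of the theorem.

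\emph{Fixed mass.} We use the duality between action and energy of \cite{DST23}. Let $\sigma<2$, and let $\cJ(\mu)=\mu^{1+2/\sigma}J(\mu)$ be the least action on $\Gamma$. For $\mu\ge\mu_1$ we have $\cJ'(\mu)=2\mu Q_*(\mu)$. Here $Q_*(\mu)$ is the mass of $\Phi_e(\mu)$ for any $e\in\Opt$, or the mass of the soliton on the line if $\Opt=\emptyset$. By \eqref{mass}, after enlarging $\mu_1$, the function $Q_*$ increases strictly to infinity.

For large $q$, the function $\cJ(\mu)-\mu^2q$ therefore has a unique minimum point $\mu_q$ on $[\mu_1,\infty)$, given by $Q_*(\mu_q)=q$. Its minimum value $E_*$ satisfies
\[
 E_*\le\cJ(2\mu_1)-4\mu_1^2q<-\mu_1^2q .
\]

Let $U\in H^1(\Gamma)$ have mass $q$. Define $\lambda\in\bbR$ by $\|U'\|_2^2+\lambda q=(\sigma+1)\|U\|_p^p$. Then $\cE(U)+\lambda q=\sigma\|U\|_p^p>0$. If $\lambda\le\mu_1^2$, this gives $\cE(U)>-\mu_1^2q>E_*$. If $\lambda=\mu^2>\mu_1^2$, then $U$ lies on the Nehari manifold of $\cS_\mu$, and
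\[
 \cE(U)=\cS_\mu(U)-\mu^2q\ \ge\ \cJ(\mu)-\mu^2q\ \ge\ E_* .
\]
Equality throughout requires that $\mu=\mu_q$ and that $U$ minimize the action. So it requires $U=e^{i\vartheta}\Phi_e(\mu_q)$ with $e\in\Opt$. Conversely, these functions have mass $q$ and energy $E_*$.

If $\Opt=\emptyset$, then $E_*$ is the energy of the soliton of mass $q$ on the line. It is approached by truncated solitons on a half-line. Hence $E_q=E_*$, and the infimum is not attained. \qed

\subsection{Proofs of the corollaries}

Corollary \ref{cor1} lists the cases of Theorem \ref{thm2} in which $\Opt\neq\emptyset$.

For Corollary \ref{cor2}, let the lengths $|e|$ be rationally independent and let $\Gamma$ not be a figure-eight. If there are pendants, the longest one is unique. Otherwise, every finite $\rho_e$ equals $\frac12|e|$, except for a loop with $N=2$. For such a loop it equals $\frac12|e|+|f|$, where $f$ is the shorter incident edge. These numbers are pairwise distinct, so steps (ii)--(iv) keep at most one edge.

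Now let $\Gamma$ be a figure-eight with loops $e,e'$. By uniqueness, $\Psi_e$ is symmetric on both loops. It therefore unfolds to an even solution on the circle of length $2\mu(\ell_e+\ell_{e'})$, with its maximum at $0$. Identifying the points $\pm\mu\ell_{e'}$ of this circle, instead of $\pm\mu\ell_e$, gives a solution on $\Gamma_\mu$ with the same action and with its maximum on $e'$. By Proposition \ref{prop:uniq} this solution is $\Psi_{e'}$. Hence $\Opt=\{e,e'\}$. \qed

\section{Examples}\label{sec:ex}

\subsection{Dumbbell graphs}\label{sec:dumb}

Take two loops of length $2\ell$ and join their vertices by two edges of lengths $a\le b$. If $a=b$, both loops are attracting and carry the ground states. If $a<b$, then
\[
 (\rho,\kappa)=\big(\ell+a,\tfrac14\big)\ \text{ for the loops},\qquad
 (\rho,\kappa)=\big(\tfrac b2,\tfrac12\big)\ \text{ for the longer edge}.
\]
The ground states lie on the loops if $b\le2(\ell+a)$, and on the longer edge if $b>2(\ell+a)$. In the second case the graph has loops with $N=2$, and yet an internal edge is selected. This contradicts \cite[Theorem 1.2(iii)]{BMP}.

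Next, attach a loop of length $6$ to one end of an edge. Join the other end of that edge, by two edges of length $1$, to the vertex of a loop of length $2$. Both loops are attracting. The first has $N=1$ and $\rho=3$, and the second has $N=2$ and $\rho=2$. The ground state lies on the second, contrary to \cite[Theorem 1.2(ii)]{BMP}.

\subsection{A tadpole graph with a double neck}

Join the vertex of a loop to the vertex of a half-line by two edges of lengths $a$ and $b$. The loop is attracting exactly when $a=b$. By Corollary \ref{cor1}, ground states of large mass exist if $a=b$ and do not exist if $a\ne b$. So existence at large mass is not determined by the topology of the graph.

\subsection{A tie that depends on the power}

Consider a tree made of a pendant of length $1$, attached at a vertex $v$, and two edges of length $2$ from $v$ to vertices $w_1,w_2$. Take two copies of this tree, with pendants $e$ and $e'$, and join the two copies of $w_1$ by an edge of length $10$. Attach half-lines so that $(\deg w_1,\deg w_2)$ becomes $(6,3)$ in the copy of $e$ and $(4,4)$ in the copy of $e'$. Step (i) of Theorem \ref{thm2} keeps both pendants.

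\begin{proposition}\label{prop:tie}
On this graph, $\Opt=\{e\}$ for $\sigma=\frac12$ and $\Opt=\{e'\}$ for $\sigma=1$.
\end{proposition}

\begin{proof}
For either pendant the first three levels are $1$, $3$ and $13$. Replacing the joining edge by a half-line changes the equations for the unknowns of the first two levels by $O(e^{-20\mu})$. By Lemmas \ref{lem:limit} and \ref{lem:action}, it changes the action by $O(e^{-20\mu})$. So we may work on a single tree with $N_i$ half-lines at $w_i$.

We let $N_i$ be real, by giving one half-line at $w_i$ the weight $N_i$ in the action and in the Kirchhoff condition. That condition becomes $\eta_i=N_i\sqrt{1-X_i}$, where $X_i=\Psi(w_i)^{2\sigma}$. Take
\[
 N_i=\frac{1+\beta_i}{1-\beta_i},\qquad \beta_1=\tfrac12+t,\quad\beta_2=\tfrac12-t,\qquad 0\le t\le\tfrac16 .
\]
The value $t=0$ corresponds to $e'$, and $t=\frac16$ to $e$. Lemma \ref{lem:limit} holds unchanged, with $u_v=2c/3$ and $u_{w_i}=(1-\beta_i)u_v$. So the solution depends smoothly on $t$, and the estimates below are uniform in $t$.

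Differentiating the critical value $s$ with respect to the weights gives
\[
 \partial_ts=\tfrac12(Z_1-Z_2),\qquad
 Z_i=2(1+N_i)^2\int_0^{\Psi(w_i)}u\sqrt{1-u^{2\sigma}}\,du=\big(4u_v^2+o(1)\big)e^{-6\mu}.
\]
Put $T_i=T(\tau_{w_i},\eta_i)$. By \eqref{T},
\begin{equation}\label{Z}
 \log Z_i=2\log2c-2T_i+2R(\tau_{w_i},\eta_i)+\Big(\frac{N_i}{1+N_i}-\frac1{2\sigma+2}\Big)X_i+O(X_i^2).
\end{equation}
The first integral on the edge $(v,w_i)$ is $(4u_v^2\beta_i+o(1))e^{-6\mu}$. Hence the initial slopes on these two edges satisfy $\xi_1-\xi_2=(4t+o(1))e^{-4\mu}$. Since $T_i=2\mu+T(\tau_v,\xi_i)$ and $\partial_yT\to-\frac12$ at $y=1$, we get
\[
 T_1-T_2=-(2t+o(1))e^{-4\mu}.
\]

Let $\sigma=1$. By Lemma \ref{lem:T}, both $R(\tau_{w_i},\eta_i)$ and $X_i$ are $O(e^{-5\mu})$. So $\log(Z_1/Z_2)=(4t+o(1))e^{-4\mu}$. Integrating in $t$ shows that $s_e-s_{e'}$ is positive and of order $e^{-10\mu}$.

Let $\sigma=\frac12$. By Lemma \ref{lem:T}, $R=r(y)e^{-\tau}+o(e^{-\tau})$ with $r$ analytic on $(-1,\infty)$. Equation \eqref{transport} gives
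\[
 (y^2-1)r'-yr=\frac{3}{2(1+y)} .
\]
The homogeneous solutions are multiples of $|y^2-1|^{1/2}$, so the only analytic solution is
\[
 r(y)=\frac1{2(1+y)}-y .
\]
The last three terms of \eqref{Z} therefore add up to
\[
 \big(\tfrac23-2N_i+o(1)\big)X_i=-\big(\tfrac43+\tfrac83\beta_i+o(1)\big)u_ve^{-3\mu}.
\]
This dominates $T_1-T_2$, and $\log(Z_1/Z_2)=-(\frac{16}3t+o(1))u_ve^{-3\mu}$. Hence $s_e-s_{e'}$ is negative and of order $e^{-9\mu}$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:adm}}\label{app}

(1) The claim for sums and products is immediate. For the composition, shrink the ball about $\zeta^0$ and enlarge the constant defining the domain of $\mu$. We can then assume that $D\mu+\theta\in\Omega_C$, and that $X$ and $X_0$ take values in a ball compactly contained in $B$. This choice does not depend on $M$. Insert $D\mu+\theta$ and $X$ into the expansion of $F$. Expand $F_0(X)$, $a_j(X)$ and $e^{-\lambda_j\theta}$ by Taylor's formula about $X_0$ and $\theta_0$. Since $X-X_0$ and $\theta-\theta_0$ are $O(e^{-\delta\Real\mu})$, finitely many terms give any prescribed exponential accuracy.

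(2) Put $\mathcal T_\mu(x)=x-F_0'(x^0)^{-1}F(\mu,x)$. By Cauchy's estimates, near $x^0$ we have
\[
 |\mathcal T_\mu(x^0)-x^0|\le Ke^{-\delta\Real\mu},\qquad
 \|\mathcal T_\mu'(x)\|\le K\big(|x-x^0|+e^{-\delta\Real\mu}\big).
\]
For large $C$ and $\mu\in\Omega_C$, the map $\mathcal T_\mu$ is therefore a contraction of a fixed small ball. Its fixed point $x(\mu)$ is holomorphic, and it is real for real $\mu$. The iterates $x^{(k)}(\mu)=\mathcal T_\mu^k(x^0)$ and the fixed point stay within $2Ke^{-\delta\Real\mu}$ of $x^0$. At that distance the Lipschitz constant of $\mathcal T_\mu$ is $O(e^{-\delta\Real\mu})$. Hence
\[
 x(\mu)-x^{(k)}(\mu)=O\big(e^{-(k+1)\delta\Real\mu}\big).
\]
By the argument of (1), each $x^{(k)}$ is admissible on this same domain $\Omega_C$. So $x(\mu)$ is admissible, and its expansion is computed by the iteration.

(3) We follow \cite{Il}. For $\Real\zeta\ge0$ put $\mu(\zeta)=\zeta+K\sqrt{1+\zeta}$. Then $\Real\mu(\zeta)\ge K|1+\zeta|^{1/2}/\sqrt2$ and $|\mu(\zeta)|\le(1+K)|1+\zeta|$. So $\mu(\zeta)\in\Omega_C$ if $K$ is large.

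Let $F$ have vanishing expansion, and put $f(\zeta)=F(\mu(\zeta))$. This function is bounded and holomorphic in the closed right half-plane. For every $M$, the function $e^{M\zeta}f(\zeta)$ is of exponential type, and it is bounded on the imaginary axis and on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded in both quadrants. Being bounded in the half-plane, it is bounded there by its supremum on the imaginary axis. Thus $|f(\zeta)|\le e^{-M\Real\zeta}\sup|f|$ for all $M$, and $f=0$. Since $\Omega_C$ is connected, $F=0$. \qed

\begin{thebibliography}{99}

\bibitem{AST15} R.~Adami, E.~Serra and P.~Tilli, \emph{NLS ground states on graphs}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 743--761.

\bibitem{AST16} R.~Adami, E.~Serra and P.~Tilli, \emph{Threshold phenomena and existence results for NLS ground states on metric graphs}, J. Funct. Anal. \textbf{271} (2016), 201--223.

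\bibitem{AST19} R.~Adami, E.~Serra and P.~Tilli, \emph{Multiple positive bound states for the subcritical NLS equation on metric graphs}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No.~5.

\bibitem{ACT} F.~Agostinho, S.~Correia and H.~Tavares, \emph{Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph}, arXiv:2306.13521.

\bibitem{BMP} G.~Berkolaiko, J.~L.~Marzuola and D.~E.~Pelinovsky, \emph{Edge-localized states on quantum graphs in the limit of large mass}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38} (2021), 1295--1335. Statements are quoted from arXiv:1910.03449.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CDGJT} P.~Carrillo, C.~De~Coster, D.~Galant, L.~Jeanjean and C.~Troestler, \emph{Blow-up analysis and a priori bounds for NLS equations on metric graphs}, arXiv:2605.02879.

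\bibitem{CDPS} H.~Chen, S.~Dovetta, A.~Pistoia and E.~Serra, \emph{Existence and multiplicity of peaked bound states for nonlinear Schr\"odinger equations on metric graphs}, Nonlinearity \textbf{37} (2024), 075022.

\bibitem{DDGS} C.~De~Coster, S.~Dovetta, D.~Galant and E.~Serra, \emph{On the notion of ground state for nonlinear Schr\"odinger equations on metric graphs}, arXiv:2301.08001.

\bibitem{DDGST} C.~De~Coster, S.~Dovetta, D.~Galant, E.~Serra and C.~Troestler, \emph{Constant sign and sign changing NLS ground states on noncompact metric graphs}, arXiv:2306.12121.

\bibitem{D25} S.~Dovetta, \emph{Non-uniqueness of normalized ground states for nonlinear Schr\"odinger equations on metric graphs}, Proc. Lond. Math. Soc. \textbf{130} (2025).

\bibitem{DGMP} S.~Dovetta, M.~Ghimenti, A.~M.~Micheletti and A.~Pistoia, \emph{Peaked and low action solutions of NLS equations on graphs with terminal edges}, SIAM J. Math. Anal. \textbf{52} (2020), 2874--2894.

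\bibitem{DG} S.~Dovetta and L.~Guo, \emph{Uniqueness and non-uniqueness of least energy normalized solutions for nonlinear Schr\"odinger equations on compact metric graphs}, arXiv:2608.23710.

\bibitem{DST20} S.~Dovetta, E.~Serra and P.~Tilli, \emph{Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs}, Adv. Math. \textbf{374} (2020), 107352.

\bibitem{DST23} S.~Dovetta, E.~Serra and P.~Tilli, \emph{Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. \textbf{385} (2023), 1545--1576.

\bibitem{Il} Yu.~S.~Ilyashenko, \emph{Finiteness theorems for limit cycles}, Transl. Math. Monogr. \textbf{94}, Amer. Math. Soc., 1991.

\bibitem{KP} A.~Kairzhan and D.~E.~Pelinovsky, \emph{Multi-pulse edge-localized states on quantum graphs}, Anal. Math. Phys. \textbf{11} (2021), Paper No.~171.

\bibitem{KS} K.~Kurata and M.~Shibata, \emph{Least energy solutions to semi-linear elliptic problems on metric graphs}, J. Math. Anal. Appl. \textbf{491} (2020), 124297.

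\end{thebibliography}

\end{document}
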